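\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dxi}{\xi'_{\mathrm{MT}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title[Wake's rank-one criterion]{A short proof of Wake's rank-one criterion for the weight $k$ Eisenstein ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

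\begin{document}

\begin{abstract}
Wake determined when the cuspidal Eisenstein Hecke algebra of even weight $k>2$ and prime level $N\equiv 1 \pmod p$ is equal to $\Z_p$. In that case he also found a congruence for the cusp form that is finer than its congruence with the Eisenstein series. We prove both results by a short argument with $q$-expansions and linear algebra. The main observation is that, modulo the $p$-part of $N-1$, a form fixed by $U_N$ is automatically negated by the Atkin--Lehner involution.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary}
Mazur asked for the rank of the cuspidal Hecke algebra of weight $2$ and prime level at an Eisenstein prime \cite[Section II.19]{mazur}. Merel \cite{merel} showed that the rank is one exactly when a certain sum of discrete logarithms is non-zero modulo $p$. His theorem has since been reproved by Lecouturier \cite{lec}, by Wake--Wang-Erickson \cite{WWE}, and by Lang--M\"uller--Palvannan \cite{LMP}.

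The main result of Wake's paper \cite{wake} is the analog of Merel's theorem in weight $k>2$, together with a formula for the Hecke eigenvalues modulo a higher power of $p$. Wake derives it from a modularity theorem for reducible pseudorepresentations. Deo \cite{deo}, building on that modularity theorem, gave a different criterion in terms of cup products.

In this note we give a direct proof of Wake's result. Apart from the classical Eisenstein series, it uses three general facts about integral modular forms, recalled in Section \ref{subsec:facts}.

\subsection{The rank-one criterion}
\label{subsec:statement}
Our standing data are:
\begin{itemize}
\item an even integer $k>2$,
\item a prime $p$ with $(p-1)\nmid k$, so that $p\ge5$,
\item a prime $N$ for which $\nu:=v_p(N-1)$ is positive,
\item a surjective homomorphism $\log_N:(\Z/N\Z)^\times\to\Z/p^\nu\Z$.
\end{itemize}
The letter $\ell$ denotes any prime other than $N$, possibly $p$.

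\subsubsection{The Hecke algebra}
Let $E_k=\frac12\zeta(1-k)+\sum_{d,e\ge1}d^{k-1}q^{de}$, and put
\[
E=E_k(q)-N^{k/2}E_k(q^N),\qquad c=2a_0(E)=\zeta(1-k)(1-N^{k/2}),\qquad \mu=v_p(c).
\]
Since $\zeta(1-k)$ is non-zero and $p$-integral, we have $\nu\le\mu<\infty$.

Let $\bT'$ be the $\Z_p$-algebra of endomorphisms of $M_k(\Gamma_0(N),\Z_p)$ generated by the $T_\ell$ and the Atkin--Lehner involution $w$. The annihilator $I'$ of $E$ is generated by $w+1$ and the elements $\eta_\ell=T_\ell-1-\ell^{k-1}$. Write $\bT$ for the completion of $\bT'$ at $(p,I')$ and $\bT^0$ for its cuspidal quotient. The Eisenstein ideals are $I=I'\bT$ and $I^0=I'\bT^0$.

\subsubsection{The derivative of the Mazur--Tate $\zeta$-function}
For $0<a<N$, let $z_a=-N^{k-1}B_k(a/N)/k$, where $B_k(x)$ is the Bernoulli polynomial. Then $z_{N-a}=z_a$, and $L(1-k,\chi)=\sum_a\chi(a)z_a$ for each Dirichlet character $\chi$ modulo $N$. The $z_a$ are $p$-integral (see Section \ref{subsec:D}), and as in \cite[Section 4.1]{wake} we set
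\[
\dxi=\sum_{a=1}^{N-1}z_a\log_N(a)\in\Z/p^\nu\Z.
\]

\begin{thm}[Wake]
\label{thm:main}
We have $\bT^0=\Z_p$ if and only if $\dxi$ is a unit and $I^0$ is principal. When this is so, the image of $T_\ell$ in $\bT^0=\Z_p$ satisfies
\begin{equation}
\label{eq:main}
T_\ell\equiv 1+\ell^{k-1}+c\,(1-\ell^{k-1})\frac{\log_N(\ell)}{\dxi}\pmod{p^{\mu+\nu}}
\end{equation}
for every prime $\ell\ne N$.
\end{thm}

This is \cite[Theorem 1.2.4]{wake} in the general form of \cite[Section 5.2]{wake}, with no restriction on $\nu$ or $v_p(k)$. Wake also assumes that $\zeta(1-k)$ is a $p$-adic unit, which makes the modulus $p^{2\nu+v_p(k)}$. Our proof does not need this assumption.

\subsubsection{An example in level $29$}
Take $(k,p,N)=(4,7,29)$ and $\log_N(2)=1$. Then $c=-7$ and $\dxi=5$, and the right side of \eqref{eq:main} is $9,14,35$ modulo $49$ for $\ell=2,3,5$. These are the values at $\sqrt2\equiv10$ of the coefficients $-1+\sqrt2$, $-5-3\sqrt2$, $-5+4\sqrt2$ of the newform with $w=-1$.

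\subsection{The method}
Like Wake, we use a form $E'$ on $\Gamma_0(N)$ that, modulo $p^\nu$, has constant term $\frac12\dxi$ and is carried to multiples of $E$ by the Eisenstein ideal. No Galois representations or deformation rings appear. The modular part of the argument is also simplified, in three places.
\begin{itemize}
\item One has to know that $wE'\equiv-E'$. In \cite{wake} this comes from the action of $w$ on Eisenstein series for $\Gamma_1(N)$ and a calculation with Gauss sums valued in a quotient of a group ring. Here it follows from the visible congruence $a_{Nn}(E')\equiv a_n(E')$, by taking a trace to level one (Lemma \ref{lem:sign}). We need the Eisenstein series for $\Gamma_1(N)$ only through their expansions at $\infty$.
\item Wake obtains the criterion from the duality between $\bT$ and modular forms, the universal constant term operator, the index of $I^0$, and a presentation of $\bT^0$. We replace these by a multiplicity one lemma with a direct proof (Lemma \ref{lem:mult one}) and the rank--nullity theorem. For \eqref{eq:main}, we write the cusp form as a combination of $E$ and $E'$.
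\item The integrality of the $z_a$, which \cite{wake} takes from Coates--Sinnott, comes out of the construction.
\end{itemize}

\begin{rem}[On earlier work]
The series $E'$, and its origin as a difference of two Eisenstein series for $\Gamma_1(N)$, are due to Lecouturier \cite{lec} in weight $2$ and to Wake in weight $k$. Detecting the rank by the constant term of such a series is also Lecouturier's idea. The proof of Lemma \ref{lem:mult one} adapts the group-theoretic argument behind Mazur's level-lowering lemma \cite[Lemma II.5.9]{mazur}; compare \cite[Section 2.1]{ohta}. The formula for the trace is classical \cite{AL,serre}, and is studied modulo $p$ in \cite{DM}. Controlling a constant term by the other coefficients is Serre's method \cite{serre}.
\end{rem}

\subsection{Notation}
For $\Gamma=\Gamma_0(N)$ or $\Gamma_1(N)$, let $M_k(\Gamma,\Z)$ be the lattice of classical forms with $q$-expansion in $\Z[[q]]$, and let $M_k(\Gamma,R)=M_k(\Gamma,\Z)\otimes R$. We abbreviate $M_k(\Gamma_0(N),\Z_p)$ to $\cM$. Congruences between forms are congruences between their $q$-expansions, constant terms included. Thus $f\in\cM$ is $0$ modulo $p^r$ exactly when $f\in p^r\cM$.

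We put $\sigma=\smat0{-1}10$ and $\tau=\smat1101$, and define $U_N$ by $a_n(U_Nf)=a_{Nn}(f)$. The involution $w$ is normalized so that
\begin{equation}
\label{eq:w}
(f|_k\sigma)(q)=N^{-k/2}(wf)(q^{1/N}).
\end{equation}
In particular, $wh=N^{k/2}h(q^N)$ when $h$ has level one.

\section{Modular forms modulo powers of $p$}

\subsection{Three standard facts}
\label{subsec:facts}
\begin{enumerate}
\item[(A)] \emph{The $q$-expansion principle} (\cite[Section 1.6]{katz}, \cite[VII.3]{DR}). The module $V$ of weight-$k$ forms on $\Gamma(N)$ with Fourier coefficients in $\Z[1/N,\zeta_N]$ is stable under $\SL_2(\Z)$. The diamond operators preserve $M_k(\Gamma_1(N),\Z_p)$, and $w$ preserves $\cM$.
\item[(B)] \emph{Constant terms} (\cite[Section 4.4]{katz}, \cite[Section 4]{gross}). Because $(p-1)\nmid k$, no form in $M_k(\Gamma_1(N),\Z_p)$ is congruent to $1$ modulo $p$. Hence, if $f\in M_k(\Gamma_1(N),\Q_p)$ has $a_n(f)\in p^r\Z_p$ for all $n\ge1$, then $a_0(f)\in p^r\Z_p$: otherwise $f/a_0(f)$ would be such a form.
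\item[(C)] \emph{Base change} (compare \cite[Theorem 1.7.1]{katz}). A form in $M_k(\Gamma_1(N),\Z_p)$ that is fixed modulo $p^\nu$ by the diamond operators is congruent modulo $p^\nu$ to an element of $\cM$. Also, some element of $\cM$ has constant term $1$ at $\infty$ and vanishes at the cusp $0$.
\end{enumerate}

Since base change is usually stated for fine moduli schemes, we recall why it holds in the form (C). The Sylow $p$-subgroup $\Delta$ of $(\Z/N\Z)^\times$ acts freely on $X_1(N)_{/\Z_p}$, because $p\ge5$ and the stabilizers of geometric points in $(\Z/N\Z)^\times$ have order dividing $24$. So the Hodge bundle $\omega$ descends to the quotient curve $Y$, and $\omega^2\cong\Omega^1_Y(C)$, where $C$ is the divisor of cusps. As $k>2$, both $\omega^k$ and $\omega^k(-C)$ have larger degree than $\Omega^1_Y$, and hence have no $H^1$. Therefore $H^0(Y,\omega^k)$ surjects onto $H^0(Y,\omega^k/p^\nu)$ and onto $H^0(C,\omega^k|_C)$. These maps remain surjective on the invariants of $(\Z/N\Z)^\times/\Delta$, a group of order prime to $p$, and (C) follows.

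\subsection{The Atkin--Lehner sign}
This subsection and the next rest on the following lemma.

\begin{lem}
\label{lem:rigid}
If $h\in\cM$ satisfies $h(q)\equiv\pm h(q^N)\pmod{p^r}$, then $h\equiv0\pmod{p^r}$.
\end{lem}
\begin{proof}
We have $a_n(h)\equiv0$ for $N\nmid n$, and $a_{Nn}(h)\equiv\pm a_n(h)$ for all $n$. So $a_n(h)\equiv0$ for all $n\ge1$, and (B) applies.
\end{proof}

\begin{lem}
\label{lem:sign}
If $f\in\cM$ satisfies $U_Nf\equiv f\pmod{p^\nu}$, then $wf\equiv-f\pmod{p^\nu}$.
\end{lem}
\begin{proof}
By \eqref{eq:w}, the trace of $wf$ to level one is
\[
h=wf+\sum_{j=0}^{N-1}(wf)|_k\sigma\tau^j=wf+N^{1-k/2}U_Nf.
\]
As $N\equiv1\pmod{p^\nu}$, we have $h\equiv wf+f$, and so $wh\equiv h$. But $h$ has level one, so $wh=N^{k/2}h(q^N)\equiv h(q^N)$. Lemma \ref{lem:rigid} gives $h\equiv0$.
\end{proof}

\subsection{Multiplicity one}
Let $\m=(p,I)$ be the maximal ideal of $\bT$, and let $M=\cM\otimes_{\bT'}\bT$. This is a direct summand of $\cM$ that contains $E$, and $\bT$ acts faithfully on it. Since $w-1$ is a unit in $\bT$, we have $w=-1$ on $M$. Write $\bar M=M/pM$, and write $\bar f$ for the class of $f$ modulo $p$.

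\begin{lem}
\label{lem:mult one}
The subspace of $\bar M$ killed by $\m$ is the line $\F_p\bar E$.
\end{lem}
\begin{proof}
Since $a_1(E)=1$, it suffices to show that a class killed by $\m$ and having $a_1=0$ is zero. Represent such a class by $f\in M_k(\Gamma_0(N),\Z)$. The relations $\eta_\ell f\equiv0\pmod p$ read
\[
a_{\ell n}(f)\equiv(1+\ell^{k-1})a_n(f)-\ell^{k-1}a_{n/\ell}(f),
\]
so $a_n(f)\equiv0$ whenever $N\nmid n$. Since $wf\equiv-f$, formula \eqref{eq:w} gives $f|_k\sigma\equiv-f(q^{1/N})$, and modulo $p$ this series involves only integral powers of $q$. Hence $f|_k\sigma\tau\equiv f|_k\sigma$.

The class of $f$ in the $\SL_2(\Z)$-module $V/pV$ of (A) is therefore fixed by $\sigma\tau\sigma^{-1}$, as well as by $\tau$. These two matrices generate $\SL_2(\Z)$, so $f\equiv f|_k\sigma\equiv-f(q^{1/N})$. Replacing $q$ by $q^N$ and using Lemma \ref{lem:rigid}, we get $f\equiv0$.
\end{proof}

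\section{The derivative Eisenstein series}

\subsection{A difference of Eisenstein series}
\label{subsec:D}
For an even function $\phi$ on $(\Z/N\Z)^\times$, extended by zero to the multiples of $N$, put
\[
D_\phi=\frac12\sum_{a=1}^{N-1}\phi(a)z_a+\sum_{d,e\ge1}\bigl(\phi(d)-\phi(e)\bigr)d^{k-1}q^{de}.
\]
If $\phi$ is a non-trivial even character, this is the difference of the two classical Eisenstein series of weight $k$, level $N$ and character $\phi$ \cite[Theorem 4.5.1]{DS}. For the trivial character $\mathbf 1$ it is
\begin{equation}
\label{eq:D1}
\begin{aligned}
D_{\mathbf 1}&=\bigl(E_k(q)-N^{k-1}E_k(q^N)\bigr)-\bigl(E_k(q)-E_k(q^N)\bigr)\\
&=(1-N^{k-1})E_k(q^N)\equiv0\pmod{p^\nu}.
\end{aligned}
\end{equation}
The even characters span the even functions. By linearity, every $D_\phi$ is a modular form on $\Gamma_1(N)$, and $\dia bD_\phi=D_{\phi(b\,\cdot)}$.

If $\phi$ is $\Z$-valued, then $D_\phi\in M_k(\Gamma_1(N),\Z_p)$ by (B). Taking for $\phi$ the characteristic function of $\{\pm a\}$ shows that $z_a\in\Z_p$.

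\subsection{Descent to $\Gamma_0(N)$}

\begin{prop}
\label{prop:E'}
There is a form $E'\in M$ such that, modulo $p^\nu$,
\[
a_0(E')\equiv\tfrac12\dxi\qquad\text{and}\qquad\eta_\ell E'\equiv(\ell^{k-1}-1)\log_N(\ell)\,E\quad\text{for all }\ell\ne N.
\]
Moreover, $\m\bar E'=\F_p\bar E$.
\end{prop}
\begin{proof}
As $p$ is odd, $\log_N$ is even. Lift it to an even $\Z$-valued function $\lambda$. Then $\lambda(b\,\cdot)-\lambda\equiv\lambda(b)\mathbf 1\pmod{p^\nu}$, so \eqref{eq:D1} gives
\[
\dia bD_\lambda-D_\lambda\equiv\lambda(b)D_{\mathbf 1}\equiv0\pmod{p^\nu}.
\]
By (C), there is an $F\in\cM$ with $F\equiv D_\lambda\pmod{p^\nu}$. Its constant term is $\frac12\dxi$ modulo $p^\nu$. For $n\ge1$, let $n_0$ be the prime-to-$N$ part of $n$. Because $\lambda$ vanishes on multiples of $N$ and $N\equiv1$, we have
\[
a_n(E)\equiv\sum_{de=n_0}d^{k-1},\qquad a_n(F)\equiv\sum_{de=n_0}d^{k-1}\log_N(d/e)\pmod{p^\nu}.
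\]
In particular $U_NF\equiv F$, so $(w+1)F\equiv0$ by Lemma \ref{lem:sign}.

To find $\eta_\ell F$, consider the character $\psi=1+\epsilon\log_N$, with values in the ring $(\Z/p^\nu\Z)[\epsilon]/(\epsilon^2)$. The sequence
\[
b_n:=a_n(E)+\epsilon\,a_n(F)=\sum_{de=n_0}\psi(d)d^{k-1}\psi(e)^{-1}
\]
is multiplicative, with Euler factor $(1-\psi(\ell)\ell^{k-1}x)^{-1}(1-\psi(\ell)^{-1}x)^{-1}$ at $\ell$. So $b_{\ell n}+\ell^{k-1}b_{n/\ell}=b_\ell b_n$, and the coefficient of $\epsilon$ in this identity says that
\[
a_n(\eta_\ell F)\equiv(\ell^{k-1}-1)\log_N(\ell)\,a_n(E)\pmod{p^\nu}
\]
for $n\ge1$. For $n=0$, both sides vanish modulo $p^\nu$.

It follows that $I'^2$ kills $F$ modulo $p^\nu$. So $F$ is congruent to its projection $E'$ to $M$, and $E'$ satisfies the two congruences. Finally, by Dirichlet's theorem, some prime $\ell\equiv-1\pmod p$ is a primitive root modulo $N$. For this $\ell$ the factor $(\ell^{k-1}-1)\log_N(\ell)$ is a unit, and hence $\m\bar E'=\F_p\bar E$.
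\end{proof}

\section{The rank of $\bT^0$}

\subsection{Proof of Theorem \ref{thm:main}}
Since $w=-1$ on $M$ and $w$ exchanges the two cusps, the module of cusp forms in $M$ is $S=\ker(a_0:M\to\Z_p)$. The ring $\bT^0$ is the image of $\bT$ in $\mathrm{End}(S)$.

On forms with $w=-1$, the functional $a_0$ is killed by $I'$. So $IM\subset S$, and projecting such a form to $M$ does not change its constant term. Applying this to $g-wg$, where $g$ is the form in the second part of (C), we see that $a_0(M)=\Z_p$. Thus $\bar S=S/pS$ is the hyperplane $a_0=0$ in $\bar M$. It contains $\bar E$, and by Proposition \ref{prop:E'},
\begin{equation}
\label{eq:unit}
\dxi\text{ is a unit}\iff\bar E'\notin\bar S.
\end{equation}

\subsubsection{Necessity}
Suppose that $\bT^0=\Z_p$. Then $I^0$ is principal, and $\m$ kills $\bar S$. Since $\m$ does not kill $\bar E'$, \eqref{eq:unit} shows that $\dxi$ is a unit.

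\subsubsection{Sufficiency}
Suppose that $\dxi$ is a unit and that $I^0$ is principal. An element of $I$ that kills $S$ kills $S+\Z_pE$, which has finite index in $M$. Hence $I\to I^0$ is an isomorphism of $\bT$-modules, and $I$ has a generator $t$.

By Lemma \ref{lem:mult one}, the kernel of $t$ on $\bar M$ is a line. Its image is then a hyperplane contained in $\bar S$, and so equals $\bar S$. By \eqref{eq:unit} we have $\bar M=\bar S\oplus\F_p\bar E'$, and therefore
\[
\bar S=t\bar M=t\bar S+\F_p\bar E.
\]
Nakayama's lemma gives $\bar S=\F_p\bar E$. So $S$ has rank one, and $\bT^0=\Z_p$.

\subsubsection{The congruence}
Suppose that these conditions hold. Then $a_0(E')$ is a unit, and
\[
f=E-\beta E',\qquad\text{where}\quad\beta=\frac{a_0(E)}{a_0(E')}\equiv\frac{c}{\dxi}\pmod{p^{\mu+\nu}},
\]
lies in $S$. Since $v_p(\beta)=\mu\ge\nu$, we have $f\equiv E\pmod{p^\nu}$, and Proposition \ref{prop:E'} gives
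\[
\eta_\ell f=-\beta\,\eta_\ell E'\equiv\beta\,(1-\ell^{k-1})\log_N(\ell)\,f\pmod{p^{\mu+\nu}}.
\]
Now $\eta_\ell$ acts on $f$ by its image in $\bT^0=\Z_p$, and $a_1(f)$ is a unit. Comparing the coefficients of $q$ proves \eqref{eq:main}.\qed

\subsection{A complement on extra reducibility}
The proof of Theorem \ref{thm:main} is complete. We add that the same lemmas give the modular input to Wake's theorems on reducible deformations. Let $\Lambda_1=\Z_p[X]/(X^2,p^\nu X)$.

\begin{cor}
There is a surjective homomorphism $\bT\to\Lambda_1$ that sends $\eta_\ell$ to $(\ell^{k-1}-1)\log_N(\ell)X$. It maps $\ker(\bT\to\bT^0)$ onto the ideal $(c+\dxi X)$.
\end{cor}
\begin{proof}
For $t\in I$, define $\delta(t)\in\Z/p^\nu\Z$ by $tE'\equiv\delta(t)E$. Then $\delta$ is $\Z_p$-linear, surjective, and zero on $I^2$. So $u+t\mapsto u+\delta(t)X$ is a surjective homomorphism from $\bT=\Z_p\oplus I$ to $\Lambda_1$.

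By Lemma \ref{lem:mult one} and Nakayama's lemma, $a_1$ generates the faithful $\bT$-module $\Hom(M,\Z_p)$. So $t\mapsto a_1\circ t$ identifies this module with $\bT$. An element $t$ kills $S$ exactly when $a_1\circ t$ does, that is, when $a_1\circ t\in\Z_pa_0$. Thus $\ker(\bT\to\bT^0)=\Z_pT_0$, where $T_0$ is Emerton's operator, defined by $a_1\circ T_0=a_0$ (see \cite[Section 2.1]{wake}). Since $a_1(E')\equiv a_1(D_\lambda)=0$ modulo $p^\nu$, the image of $T_0$ in $\Lambda_1$ is $a_1(T_0E)+a_1(T_0E')X=\frac12(c+\dxi X)$.
\end{proof}

Combined with the map from Wake's pseudodeformation ring to $\bT$ and his computation of its reducible quotient \cite[Section 3]{wake}, the corollary yields \cite[Theorems 5.1.1 and 5.1.2]{wake}. We do not claim to simplify those Galois-theoretic steps, on which Theorem \ref{thm:main} does not depend.

\end{document}
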